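\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoreme}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemme}[proposition]{Lemma}
\newtheorem{remarque}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\PP{\mathbb P}

\begin{document}
\title[The Benjamin-Ono Gibbs measure via a martingale]
{A martingale construction of the Gibbs measure for the periodic Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of Tzvetkov's theorem on the Gibbs
measure of the Benjamin-Ono equation on the circle. When the Fourier modes are
revealed one at a time, the cubic part of the Hamiltonian is a martingale with
conditionally Gaussian increments, and its bracket is at most the square of the
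mass. Neither hypercontractivity nor a variational formula is needed.
\end{abstract}
\maketitle

\section{Introduction, notation and statement of the result}

We work on $S^1=\R/(2\pi\Z)$, with a fixed number $\sigma>0$. The real valued
distributions $u=\sum_{n\neq0}\hat u(n)e^{inx}$ such that
$\sum(1+n^2)^{-\sigma}|\hat u(n)|^2<\infty$ form a Hilbert space
$H^{-\sigma}_0(S^1)$. We write $S_N$ for the orthogonal projector of this space
on the frequencies $|n|\leq N$, and $E_N$ for its range.

The Benjamin-Ono equation
\begin{equation}\label{BO}
(\partial_t+H\partial_x^2)u+\partial_x(u^2)=0,
\end{equation}
where $H$ is the Hilbert transform, conserves the mass $\int u^2$ and the energy
$\int(|D_x|^{1/2}u)^2+\frac23\int u^3$. The Gaussian measure attached to the
quadratic part of the energy is the law $\theta$ of the series
\begin{equation}\label{phi}
\varphi(\omega,x)\equiv\sum_{n\neq0}\frac{g_n(\omega)}{2\sqrt{\pi|n|}}\,e^{inx},
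\end{equation}
which converges in $L^2(\Omega;H^{-\sigma}_0(S^1))$. Here, for $n\geq1$,
$g_n=(h_n-il_n)/\sqrt2$ and $g_{-n}=\overline{g_n}$, where the $h_n,l_n$ are
independent standard real Gaussians on a probability space
$(\Omega,\mathcal A,\PP)$. The law of $S_N\varphi$ is called $\theta_N$.

Since the cubic term has no sign, one truncates the mass, as in
Lebowitz-Rose-Speer \cite{LRS}, after subtracting its divergent mean. Take
$R>0$ and a continuous, compactly supported $\chi_R:\R\to[0,1]$ equal to $1$ on
$[-R,R]$. Put
$$
G_N(u)\equiv\chi_R\big(\|S_Nu\|_{L^2(S^1)}^2-\alpha_N\big)\,
e^{-\frac23\int_{S^1}(S_Nu)^3dx},\qquad
\alpha_N\equiv\sum_{n=1}^N\frac1n\,.
$$
The measure $G_N\,d\theta_N$ is the Gibbs measure of the Galerkin approximation
of \eqref{BO} on $E_N$. We regard it as a Borel measure on
$H^{-\sigma}_0(S^1)$, namely $\rho_N(A)\equiv\int_{A\cap E_N}G_N\,d\theta_N$.
Our purpose is to give a simple proof of the following result of Tzvetkov
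\cite[Theorem~1]{Tz}.

\begin{theoreme}\label{thm}
The sequence $(G_N)$ converges $\theta$ almost surely, hence in measure, to a
function $G$. For every $p\in[1,\infty[$ we have $G\in L^p(d\theta)$, and
$G_N\to G$ in $L^p(d\theta)$. If $d\rho\equiv G\,d\theta$, then
$$
\lim_{N\to\infty}\int h\,d\rho_N=\int h\,d\rho
$$
for all bounded continuous $h:H^{-\sigma}_0(S^1)\to\R$.
\end{theoreme}

In \cite{Tz} the convergence of $G_N$ is stated in measure; the stronger modes
of convergence cost nothing here. The invariance of $\rho$ under \eqref{BO} was
later proved by Deng \cite{De}, and we do not discuss it.

The difficulty in Theorem~\ref{thm} is to bound $G_N$ in $L^p(d\theta)$
uniformly in $N$. We know of two earlier proofs. The one in \cite{Tz}, inspired
by Bourgain \cite{Bo}, treats the high frequencies by the hypercontractivity of
the Ornstein-Uhlenbeck semi-group on the third Wiener chaos, and the low
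frequencies by a large deviation bound for their $L^\infty$ norm. The one of
Oh-Seong-Tolomeo \cite{OST} (see also Li-Oh-Zheng \cite{LOZ}) follows the
method of Barashkov-Gubinelli \cite{BG}. It combines the Bou\'e-Dupuis
variational formula, moment bounds for Wick powers, and product and
interpolation inequalities in Sobolev spaces. That method also covers
log-correlated fields in every dimension, which we do not attempt.

Our proof uses none of these tools. If three nonzero integers add up to zero,
then exactly one of them has the largest modulus. Consequently
$\int(S_n\varphi)^3-\int(S_{n-1}\varphi)^3$ is \emph{linear} in $(h_n,l_n)$, and
the cubic term is a martingale with conditionally Gaussian increments. Such a
martingale has Gaussian tails on any event where its bracket is bounded. Unlike
the cubic term itself, the bracket is controlled by the mass alone, and the
mass is what $\chi_R$ truncates. All the tail bounds we need then come from one
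dimensional Gaussian integrals.

The separate ingredients are known. Splitting at a frequency which depends on
the size of the deviation goes back to Nelson \cite{Ne}, and we take from
\cite{Tz} the idea of transferring the mass cut-off to that frequency. Ordering
a chaos by its largest index to obtain a martingale is a familiar device in
limit theorems: see Harper \cite{Ha} and, for the same Gaussian series as here,
Najnudel-Paquette-Simm-Vu \cite{NPSV}. The inequality in Lemma~\ref{elem} is
Carleman's \cite{Ca}. Lemma~\ref{mart} is an instance of the usual exponential
bound for martingales (cf.\ \cite{dlP}), and Lemma~\ref{quad} is a weak form of
the Hanson-Wright inequality \cite{HW}. We have not seen these facts combined
to construct $\rho$. We prove all three lemmas, and beyond basic integration
theory we quote only the almost sure convergence of martingales bounded in
$L^2$.

Section~2 contains the deterministic part of the argument and Section~3 the
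Gaussian computations. Theorem~\ref{thm} is deduced in Section~4.

\section{Elementary identities and an inequality}

To a sequence $(a_n)_{n\geq1}$ of complex numbers we associate
$B_n\equiv\sum_{j=1}^{n-1}a_ja_{n-j}$ (so that $B_1=0$) and
$$
M_N\equiv\sum_{n=1}^N|a_n|^2,\qquad
X_N\equiv\sum_{n=1}^N{\rm Re}(\overline{a_n}B_n),\qquad
Q_N\equiv\sum_{n=1}^N\frac{|B_n|^2}{n}\,.
$$

\begin{lemme}\label{elem}
Let $w=\sum_{n=1}^Na_ne^{inx}$ and $u=(w+\overline w)/(2\sqrt\pi)$. Then
$$
\int_{S^1}u^2=M_N,\qquad
\frac23\int_{S^1}u^3=\frac{X_N}{\sqrt\pi},\qquad
Q_N\leq M_N^2 .
$$
\end{lemme}

\begin{proof}
Both $w^2$ and $w^3$ have mean zero. Hence
$$
\int_{S^1}(w+\overline w)^2=2\int_{S^1}|w|^2=4\pi M_N,\qquad
\int_{S^1}(w+\overline w)^3=6\,{\rm Re}\int_{S^1}w^2\,\overline w=12\pi X_N,
$$
which are the two identities. By Cauchy-Schwarz,
$|B_n|^2/n\leq\sum_{j=1}^{n-1}|a_j|^2|a_{n-j}|^2$, and summing over $n\leq N$
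gives $Q_N\leq M_N^2$.
\end{proof}

\section{Two Gaussian tail bounds}

From now on $a_n=g_n/\sqrt n$, so that the function $u$ of Lemma~\ref{elem} is
$S_N\varphi$. Thus
\begin{equation}\label{GN}
G_N(\varphi)=\chi_R(Y_N)\,e^{-X_N/\sqrt\pi},\qquad
Y_N\equiv M_N-\alpha_N=\sum_{n=1}^N\frac{|g_n|^2-1}{n}\,.
\end{equation}
We first record two second moments. The variables $|g_n|^2-1$ are independent
and centered, with variance $1$. So $(Y_N)$ is a martingale bounded in
$L^2(\Omega)$, and
\begin{equation}\label{varY}
\E\big((Y_N-Y_m)^2\big)=\sum_{m<n\leq N}\frac1{n^2}\leq\frac1m,
\qquad 1\leq m\leq N.
\end{equation}
For positive indices, $\E(g_jg_k)=0$ and
$\E(g_jg_k\overline{g_{j'}g_{k'}})=\delta_{jj'}\delta_{kk'}+\delta_{jk'}\delta_{kj'}$.
Therefore
\begin{equation}\label{varB}
\E(B_n)=0,\qquad
\E\big(|B_n|^2\big)=\sum_{j=1}^{n-1}\frac{2}{j(n-j)}
\leq\frac{4\alpha_n}{n}\leq Cn^{-3/4}.
\end{equation}

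\begin{lemme}\label{mart}
The sequence $(X_N)$ is a martingale bounded in $L^2(\Omega)$. For all $N\geq1$
and $t,v>0$,
$$
\PP\big(|X_N|>t,\ Q_N\leq v\big)\leq2e^{-t^2/v}.
$$
\end{lemme}

\begin{proof}
The variable $B_n$ is a function of $g_1,\dots,g_{n-1}$. Conditionally on these,
the increment ${\rm Re}(\overline{g_n}B_n)/\sqrt n$ is a centered real Gaussian
of variance $|B_n|^2/(2n)$. So $(X_N)$ is a martingale, and
$\E(X_N^2)=\frac12\E(Q_N)$ is bounded by \eqref{varB}. Integrating successively
in $g_N,g_{N-1},\dots,g_1$, we also get
$$
\E\exp\big(\lambda X_N-\tfrac14\lambda^2Q_N\big)=1,\qquad\lambda\in\R.
$$
Take $\lambda=\pm2t/v$. On the event $\{\pm X_N>t,\ Q_N\leq v\}$ the exponent is
at least $t^2/v$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemme}\label{quad}
Let $q$ be a real quadratic form in finitely many independent standard real
Gaussians, and let $s>0$ satisfy ${\rm Var}(q)\leq s^2$. Then for all $t>0$,
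$$
\PP\big(|q-\E(q)|>t\big)\leq3e^{-t/(3s)}.
$$
\end{lemme}

\begin{proof}
Set $Z=(q-\E(q))/(3s)$. Diagonalizing $q$ in an orthonormal basis, we write
$Z=\sum_i\mu_i(x_i^2-1)$ with independent standard Gaussians $x_i$. Since
$2\sum_i\mu_i^2=\E(Z^2)\leq1/9$, all the $|\mu_i|$ are at most $1/4$. For
$|y|\leq1/2$ one has $-y-\log(1-y)\leq y^2$, and hence
$$
\E(e^{Z})=\prod_i\frac{e^{-\mu_i}}{\sqrt{1-2\mu_i}}
\leq\prod_ie^{2\mu_i^2}\leq e^{1/9}<\frac32\,.
$$
The same holds for $-Z$, and we conclude by Markov's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

Fix $K>0$ such that $\chi_R$ vanishes outside $[-K,K]$. Below, $C$, $C_1$ and
$c$ are positive constants depending only on $K$; the values of $C$ and $c$ may
change at each occurrence. The theorem rests on the following estimate.

\begin{proposition}\label{main}
For all $N\geq1$ and $t\geq3$,
$$
\PP\big(|X_N|>t,\ Y_N\leq K\big)\leq C\exp\Big(-\frac{c\,t^2}{(\log t)^2}\Big).
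$$
\end{proposition}

\begin{proof}
Let $m\equiv\min(N,\lceil t^{16}\rceil)$ and
$$
A\equiv\big\{|Y_N-Y_m|>1\big\}\cup\bigcup_{m<n\leq N}\big\{|B_n|>n^{-1/4}\big\}.
$$
If $m=N$, then $A$ is empty. Otherwise $m\geq t^{16}$, and we apply
Lemma~\ref{quad} to the quadratic forms $M_N-M_m$, ${\rm Re}\,B_n$ and
${\rm Im}\,B_n$. By \eqref{varY} and \eqref{varB}, we may take $s=m^{-1/2}$ for
the first one and $s=Cn^{-3/8}$ for the other two. This gives
$$
\PP(A)\leq3e^{-\sqrt m/3}+6\sum_{n>m}e^{-cn^{1/8}}\leq Ce^{-cm^{1/8}}.
$$
In both cases, $\PP(A)\leq Ce^{-ct^2}$.

On the event $\{Y_N\leq K\}\setminus A$ we have
$M_m=\alpha_m+Y_m\leq\alpha_m+K+1$. Since $Q_m\leq M_m^2$ by Lemma~\ref{elem},
and $\alpha_m\leq1+17\log t$, on this event
$$
Q_N=Q_m+\sum_{m<n\leq N}\frac{|B_n|^2}{n}
\leq(\alpha_m+K+1)^2+\sum_{n\geq1}n^{-3/2}\leq C_1(\log t)^2.
$$
Lemma~\ref{mart} with $v=C_1(\log t)^2$ now yields
$$
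\PP\big(|X_N|>t,\ Y_N\leq K\big)\leq
\PP(A)+2\exp\Big(-\frac{t^2}{C_1(\log t)^2}\Big),
$$
and Proposition~\ref{main} follows.
\end{proof}

We can now prove the theorem. The martingales $(X_N)$ and $(Y_N)$ are bounded in
$L^2(\Omega)$, so they converge almost surely. By \eqref{GN} and the continuity
of $\chi_R$, so does $G_N(\varphi)$. In other words, $G_N$ converges $\theta$
almost surely to a Borel function $G$.

Let $p\in[1,\infty[$. From \eqref{GN} and Proposition~\ref{main},
$$
\int G_N^p\,d\theta\leq\E\big({\bf 1}_{\{Y_N\leq K\}}e^{p|X_N|}\big)
\leq e^{3p}+Cp\int_3^\infty\exp\Big(pt-\frac{c\,t^2}{(\log t)^2}\Big)dt .
$$
The right hand side is finite and does not depend on $N$, so $G\in L^p(d\theta)$
by Fatou's lemma. The same bound with $2p$ in place of $p$ shows that the
functions $|G_N-G|^p$ are uniformly integrable. Hence $G_N\to G$ in
$L^p(d\theta)$.

Finally, let $h$ be bounded and continuous on $H^{-\sigma}_0(S^1)$. As
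$\theta_N$ is the image of $\theta$ under $S_N$ and $G_N\circ S_N=G_N$, we have
$\int h\,d\rho_N=\int h(S_Nu)G_N(u)\,d\theta(u)$. Therefore
$$
\Big|\int h\,d\rho_N-\int h\,d\rho\Big|\leq
\sup|h|\;\|G_N-G\|_{L^1(d\theta)}+\int|h(S_Nu)-h(u)|\,G(u)\,d\theta(u).
$$
We have just seen that the first term tends to zero. So does the second, by
dominated convergence, because $S_Nu\to u$ in $H^{-\sigma}_0(S^1)$ for every
$u$. Theorem~\ref{thm} is proved. \qed

\begin{remarque}
{\rm The measure $\rho$ is nonzero for every $R>0$. Indeed, let $Y=\lim Y_N$ and
fix $m>4/R^2$. The event $\{|Y-Y_m|\leq R/2\}$ has positive probability by
\eqref{varY} and Chebyshev's inequality. So has the event $\{|Y_m|\leq R/2\}$,
which occurs when $|g_1|,\dots,|g_m|$ are close to $1$. These two events are
independent, and $G(\varphi)>0$ almost surely on their intersection.}
\end{remarque}

\end{document}
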